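\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\s}{\mathfrak s}
\newcommand{\La}{\Lambda}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\del}{\partial}
\newcommand{\co}{\thinspace\colon}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lk}{lk}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A Markov congruence for almost complex embeddings]{A Markov congruence for almost complex embeddings of rational homology balls}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
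We give a short proof of the theorem of Lisca and Parma on topological and almost complex embeddings of the rational homology balls $B_{p,q}$ in the complex projective plane. One 2-handle and Wu's formula replace the minimal resolution and the computations in its intersection lattice. The criterion for an embedding to be almost complex up to homotopy turns out to be the Markov equation modulo $2p^2$.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Fix coprime integers $p>q\geq 1$. The singularity $\frac{1}{p^2}(pq-1,1)$ has a smoothing whose Milnor fibre is a Stein rational homology ball $B_{p,q}$. Evans and Smith~\cite{ES18} proved that a symplectic embedding $B_{p,q}\hra\CP^2$ exists precisely when
\begin{equation}\label{e:ES}\tag{ES}
p^2+s^2+t^2=3pst\quad\text{and}\quad \pm q\equiv 3s/t \bmod p
\end{equation}
for some integers $s,t$. Owens~\cite{Ow20}, and then Lisca and Parma~\cite{LP1}, found infinite families of balls which violate~\eqref{e:ES} and nevertheless embed smoothly. In~\cite{LP} Lisca and Parma ruled out almost complex embeddings of those balls by means of Theorem~\ref{t:main} below. This note gives a simpler proof of that theorem.

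Throughout, an {\em embedding} is an orientation-preserving topological embedding which is collared, meaning that the image of the boundary has a two-sided collar. A {\em homotopy $\CP^2$} is a closed topological 4-manifold homotopy equivalent to $\CP^2$, oriented so that its intersection form is $(1)$. We write $J$ for the Stein structure of $B_{p,q}$ and $J_0$ for the complex structure of $\CP^2$.

\begin{thm}[{\cite[Theorem~1.1]{LP}}]\label{t:main}
The ball $B_{p,q}$ embeds in some homotopy $\CP^2$ if and only if $pq-1$ is a square modulo $p^2$. Every embedding $j\co B_{p,q}\hra\CP^2$ determines an integer $0<c(j)<p^2$ with $c(j)^2+1\equiv pq\bmod p^2$, and a sign $h(j)$, such that:
\begin{itemize}
\item two embeddings $j_1$, $j_2$ are homotopic if and only if $c(j_1)\equiv c(j_2)\bmod p$;
\item $j^*(J_0)$ is homotopic to $J$ if and only if $h(j)q\equiv 3c(j)\bmod p$ and
\begin{equation}\label{e:congr}
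\frac{c(j)^2(p^2-pq-1)-1}{p^2}\equiv\frac{h(j)c(j)q+3}{p}\bmod 2.
\end{equation}
\end{itemize}
\end{thm}

We prove the theorem with $h(j)=1$ for every $j$. Our invariants are the ones constructed in~\cite{LP}; see Remark~\ref{r:same}. The two conditions in the last item arise together, as the single congruence
\begin{equation}\label{e:M}\tag{M}
p^2+c^2+1\equiv 3pc \bmod 2p^2
\end{equation}
for $c=c(j)$. This is the Markov equation for the triple $(p,c,1)$, read modulo $2p^2$. The obstruction applied in~\cite{LP} to the balls of~\cite{Ow20,LP1} is the following.

\begin{cor}[{\cite[Corollary~1.3]{LP}}]\label{c:nine}
If $j^*(J_0)$ is homotopic to $J$ for some embedding $j\co B_{p,q}\hra\CP^2$, then $p$ divides $q^2+9$.
\end{cor}

\begin{proof}
Modulo $p$ we have $q^2\equiv 9c(j)^2\equiv -9$.
\end{proof}

For symplectic embeddings, Adaloglou and Hauber~\cite[\S2.3]{AH25} reach the same conclusion quickly from the first Chern class and a self-intersection number modulo $p$. Theorem~\ref{t:main} requires more, because for even $p$ the Chern class does not determine the homotopy class of an almost complex structure on $B_{p,q}$.

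Lisca and Parma glue the minimal resolution of the singularity to the complement $V$ of the ball. They construct a basis of the resulting lattice, compute its Gram matrix using continued fractions, and solve a recursion for the coordinates of the generator of $H_2(V)$. They then treat the two implications of the criterion separately. We need none of these steps. Instead, we cap off the two core circles of the lens space $\del B_{p,q}$ by chains $F_1,F_2$ in $V$. The congruence $c^2+1\equiv pq$ comes from the fact that $F_1\cdot F_2$ is an integer. The congruence~\eqref{e:M} comes from the fact that this integer is odd when $F_1+F_2$ is dual to the first Chern class.

Three ingredients are kept from~\cite{LP}: the homology of $V$, which goes back to~\cite[\S2.4]{ES18} and~\cite[Lemma~3.1]{Ow20}; the argument for Lemma~\ref{l:homotopy}; and the idea of extending a Spin$^c$ structure to an auxiliary manifold, where its Chern class must be characteristic. No result of~\cite{LP} is assumed. The only deep input is Freedman's theorem that every integral homology 3-sphere bounds a compact contractible topological 4-manifold~\cite[Theorem~1.4$'$]{Fr82}. It is used only to construct embeddings, where~\cite{LP} invokes the realization theorems of Boyer and Stong~\cite{Bo93,St93}, which themselves rest on Freedman's work.

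\begin{rem}
The second half of~\cite[Theorem~1.1]{LP} does not repeat the hypothesis that $j$ preserves orientation, but the construction of $c(j)$ there assumes it. It cannot be dropped: $B_{3,1}$ embeds in $\overline{\CP^2}$ by~\cite{Ow18}, and $-1$ is not a square modulo $3$.
\end{rem}

\section{Embeddings into a homotopy $\CP^2$}\label{s:homotopy}

Write $B=B_{p,q}$ and $L=\del B$. All (co)homology has integer coefficients. Let $\Gamma$ be the group of $p^2$-th roots of unity, acting on $\C^2$ by $\zeta(z_1,z_2)=(\zeta^{pq-1}z_1,\zeta z_2)$. We use two standard properties of $B$ (see~\cite[\S\S2.1--2.3]{ES18}).
\begin{itemize}
\item[(B1)] $B$ is homotopy equivalent to a circle with a 2-cell attached by a map of degree $p$, and $H_1(L)\to H_1(B)=\pi_1(B)\cong\Z/p\Z$ is onto. In particular, $H_2(B)=0$ and $H^2(B)\cong\Z/p\Z$.
\item[(B2)] $L=S^3/\Gamma$ has a collar $A=\{\frac12\leq|z|\leq1\}/\Gamma$ in $B$, on which $J$ is homotopic to the complex structure induced from $\C^2$.
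\end{itemize}
The second holds because a smoothing is differentiably trivial near the link.

For $i=1,2$ let $K_i\subset L$ be the circle $\{z_i=0\}$, oriented as a boundary component of the complex curve $\{z_i=0\}\subset A$. In $H_1(L)=\Gamma$, the classes $[K_1]$ and $[K_2]$ are the elements which rotate $z_2$ and $z_1$, respectively, through the angle $2\pi/p^2$. Hence both are generators, and
\begin{equation}\label{e:cores}
[K_1]=(pq-1)[K_2].
\end{equation}
The circles $\{z_1=0\}$ and $\{z_2=0\}$ form a positive Hopf link in $S^3$, and the first bounds the disk $\{z\in S^3: z_1\in[0,1]\}$. This disk projects to a 2-chain $\Delta$ in $L$ with
\begin{equation}\label{e:Delta}
\del\Delta=p^2K_1\quad\text{and}\quad\Delta\cdot K_2=1.
\end{equation}
Thus the rational linking number $\lk(K_1,K_2)$ equals $1/p^2$.

The next construction is of a standard kind; compare~\cite{FS80,Bo93,Ed05}.

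\begin{prop}\label{p:existence}
If $pq-1\equiv c^2\bmod p^2$ for some integer $c$, then $B$ embeds in a homotopy $\CP^2$.
\end{prop}

\begin{proof}
Take a knot $\gamma\subset L$ in the class $c[K_2]$ and a push-off $\gamma'$. Since $c^2[K_2]=[K_1]$ by~\eqref{e:cores}, bilinearity of the linking form gives $\lk(\gamma,\gamma')\equiv\lk(K_1,K_2)\bmod\Z$. We may therefore choose $\gamma'$ with $\lk(\gamma,\gamma')=1/p^2$. Attach a 2-handle to $B$ along $\gamma$ with this framing, and call the result $Z$.

As $c$ is prime to $p$, the knot $\gamma$ generates $\pi_1(B)$. So $Z$ is simply connected, and $H_2(Z)\cong\Z$ is generated by $p$ times the core of the handle, closed up by a chain in $B$. Since $B$ is a rational ball, this generator has square $\lk(p\gamma,p\gamma')=1$. Hence $\del Z$ is an integral homology sphere. Capping it off with a contractible manifold gives a closed, simply connected 4-manifold with intersection form $(1)$, that is, a homotopy $\CP^2$. The ball $B$, shrunk slightly along $A$, is collared in it.
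\end{proof}

Now let $X$ be a homotopy $\CP^2$ and $\ell$ a generator of $H_2(X)$. When $X=\CP^2$ we take $\ell$ to be the class of a complex line. Given an embedding $j\co B\hra X$, identify $B$ with its image and let $V$ be the closure of $X\setminus B$, so that $\del V=-L$. A {\em cap} for a 1-cycle $K$ in $L$ is a 2-chain $F$ in $V$ with $\del F=-K$, which we take to be a product near $L$. Intersection numbers are defined by Poincar\'e--Lefschetz duality, so $V$ need not be smooth.

\begin{lemma}\label{l:complement}
The group $H_2(V)$ is infinite cyclic, with a generator $g$ mapping to $p\ell$. Every 1-cycle $K$ in $L$ has a cap $F$, and $\delta[K]=F\cdot g\bmod p^2$ defines an isomorphism $\delta\co H_1(L)\to\Z/p^2\Z$.
\end{lemma}

\begin{proof}
Consider the Mayer--Vietoris sequence
\[
0\to H_2(V)\to H_2(X)\to\Z/p^2\Z\to\Z/p\Z\oplus H_1(V)\to0.
\]
The last group is cyclic of order dividing $p^2$, so the order of $H_1(V)$ is prime to $p$ and divides $p$. Thus $H_1(V)=0$, and $H_2(V)$ has index $p$ in $H_2(X)$. It follows that $F\mapsto F\cdot g$ identifies $H_2(V,L)\cong H^2(V)\cong\Hom(H_2(V),\Z)$ with $\Z$. Since $g\cdot g=p^2$, the exact sequence $H_2(V)\to H_2(V,L)\to H_1(L)\to0$ gives the remaining claims.
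\end{proof}

\begin{defn}\label{d:c}
The integer $0<c(j)<p^2$ is the representative of $\delta[K_1]$.
\end{defn}

\begin{lemma}\label{l:caps}
Any caps $F_1$, $F_2$ for $K_1$, $K_2$ satisfy
\begin{equation}\label{e:caps}
(F_1\cdot g)(F_2\cdot g)=p^2\,F_1\cdot F_2+1.
\end{equation}
Consequently $c(j)\,\delta[K_2]\equiv1$ and $c(j)^2\equiv pq-1$ modulo $p^2$.
\end{lemma}

\begin{proof}
By~\eqref{e:Delta}, $p^2F_1+\Delta$ is a cycle in $V$. Its intersection with $g$ is $p^2F_1\cdot g$, so its class is $(F_1\cdot g)g$. Push it off $L$ and intersect it with $F_2$. The contribution of $\Delta$ is its intersection with $\del F_2=-K_2$ in $\del V=-L$, which is $+1$ by~\eqref{e:Delta}. This proves~\eqref{e:caps}. Reducing modulo $p^2$ gives the first congruence. Multiplying that by $pq-1$ and using~\eqref{e:cores} gives the second.
\end{proof}

\section{An auxiliary 2-handle and a parity argument}\label{s:handle}

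From now on $X=\CP^2$, and $\La=\PD(\ell)\in H^2(\CP^2)$. We recall some general facts, for which see~\cite[Proposition~1, Example~2(b) and the final Remarks]{Go97}.
\begin{itemize}
\item[(S1)] Spin$^c$ structures are defined on oriented topological manifolds and are natural under orientation-preserving homeomorphisms. When they exist, $H^2$ acts freely and transitively on them, and $c_1(\s+a)=c_1(\s)+2a$.
\item[(S2)] The class $c_1(\s)$ reduces to $w_2$. Hence, on a compact oriented topological 4-manifold, $\langle c_1(\s),x\rangle\equiv x\cdot x\bmod2$ for all $x\in H_2$. This is Wu's formula, applied to the double if there is boundary.
\item[(S3)] On a 4-manifold homotopy equivalent to a 2-complex, homotopy classes of almost complex structures correspond bijectively to Spin$^c$ structures.
\end{itemize}
Let $\s_J$ and $\s_0$ be the Spin$^c$ structures of $J$ and $J_0$, so that $c_1(\s_0)=3\La$. As in~\cite{LP}, the homotopy class of $j^*(J_0)$ is the one corresponding to $j^*\s_0$ under (S3).

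\begin{prop}\label{p:key}
Let $j\co B\hra\CP^2$ be an embedding and $c=c(j)$. If $\s$ is a Spin$^c$ structure on $\CP^2$ with $j^*\s=\s_J$ and $c_1(\s)=k\La$, then
\[
p^2+c^2+1\equiv kpc\bmod2p^2.
\]
\end{prop}

\begin{proof}
We first attach a complex 2-handle to the inner boundary of the collar $A$. The $\Gamma$-invariant functions
\[
u=z_1z_2^{1-pq},\qquad v=z_2^{p^2}
\]
identify $\{z_2\neq0\}/\Gamma$ with $\C\times\C^*$. The function $|z|$ increases strictly with $|v|$ for fixed $u$, and extends continuously by zero over $\{v=0\}$. Therefore
\[
H=\{(u,v)\in\C^2: |u|\leq1,\ |z|\leq\tfrac12\}\cong D^2\times D^2
\]
is a 2-handle attached to $A$, with core $\{u=0\}$ and cocore $\{v=0\}$, and $N=A\cup H$ is a complex surface with boundary. The bivector field
\[
z_1\del_{z_1}\wedge z_2\del_{z_2}=p^2\,u\del_u\wedge v\del_v
\]
is a section of $\det TN$. (These are the usual chart and anticanonical section from toric geometry~\cite{Fu93}.) So $c_1(N)$ is dual to its zero divisor $C_1+C_2$, where
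\begin{itemize}
\item $C_1$ is the disk with boundary $K_1$ formed by $\{z_1=0\}\subset A$ and the core;
\item $C_2$ is the disjoint union of $\{z_2=0\}\subset A$ and the cocore.
\end{itemize}
These curves meet only at $u=v=0$, and $C_1\cdot C_2=1$.

Let $W=V\cup_LN$. By (B2) and the hypothesis, $\s|_{V\cup A}$ agrees on $A$ with the Spin$^c$ structure of the complex surface $N$. The two therefore glue to a Spin$^c$ structure $\hat\s$ on $W$. Choose caps $F_i$ for $K_i$, and add a multiple of $g$ to $F_1$ so that $F_1\cdot g=c$. Put
\[
\Sigma_1=[F_1+C_1]\in H_2(W),\qquad\Sigma_2=[F_2+C_2]\in H_2(W,\del W).
\]
The class $c_1(\hat\s)-\PD(\Sigma_1+\Sigma_2)$ vanishes on $N$. It thus comes from $H^2(W,N)\cong H^2(V,L)\cong H_2(V)$, so it is dual to a multiple of $g$. After adding this multiple to $F_2$ we have
\[
c_1(\hat\s)=\PD(\Sigma_1+\Sigma_2).
\]
Evaluating on $g$ gives $F_2\cdot g=kp-c$. Evaluating on $\Sigma_1$ and using (S2) shows that $\Sigma_1\cdot\Sigma_2=F_1\cdot F_2+1$ is even. So $F_1\cdot F_2$ is odd, and~\eqref{e:caps} yields
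\[
c(kp-c)\equiv p^2+1\bmod2p^2.\qedhere
\]
\end{proof}

\section{Embeddings into $\CP^2$}\label{s:proof}

\begin{lemma}\label{l:homotopy}
For every embedding $j\co B\hra\CP^2$ the class $j^*\La$ generates $H^2(B)$. Two embeddings $j_1$, $j_2$ are homotopic if and only if $c(j_1)\equiv c(j_2)\bmod p$.
\end{lemma}

\begin{proof}
Since $\langle\La,g\rangle=p$, the class $j^*\La|_L$ is Poincar\'e dual to $\delta^{-1}(p)$, which equals $p\,c(j)[K_2]$ by Lemma~\ref{l:caps}. This element has order $p$, so $j^*\La$ generates $H^2(B)\cong\Z/p\Z$, and the restriction $H^2(B)\to H^2(L)$ is injective. Hence $j_1^*\La=j_2^*\La$ if and only if $pc(j_1)\equiv pc(j_2)\bmod p^2$. Finally, $j^*\La$ classifies $j$ up to homotopy, because $[B,\CP^2]=[B,\CP^\infty]=H^2(B)$ by (B1) and cellular approximation.
\end{proof}

\begin{lemma}\label{l:acs}
Let $j\co B\hra\CP^2$ be an embedding. Then $j^*(J_0)$ is homotopic to $J$ if and only if $c=c(j)$ satisfies~\eqref{e:M}.
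\end{lemma}

\begin{proof}
By Lemma~\ref{l:homotopy} and (S1), $\s_J=j^*(\s_0+m\La)$ for some integer $m$, and $j^*\s_0=\s_J$ exactly when $p$ divides $m$. Proposition~\ref{p:key}, with $k=3+2m$, gives
\[
p^2+c^2+1-3pc\equiv2mpc\bmod2p^2.
\]
Since $c$ is prime to $p$, the right-hand side vanishes exactly when $p$ divides $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Proposition~\ref{p:existence} and Lemma~\ref{l:caps} prove the first sentence and the congruence $c(j)^2+1\equiv pq\bmod p^2$. Lemma~\ref{l:homotopy} proves the first item. For the second, put $h(j)=1$, $c=c(j)$ and
\[
r=\frac{p^2+c^2+1-3pc}{p^2},\qquad a=\frac{c^2(p^2-pq-1)-1}{p^2},\qquad b=\frac{cq+3}{p}.
\]
By Lemma~\ref{l:acs}, $j^*(J_0)$ is homotopic to $J$ if and only if $r$ is an even integer. As $c^2+1\equiv pq\bmod p^2$, the number $a$ is an integer, and $r$ is an integer if and only if $q\equiv3c\bmod p$. In that case $b$ is an integer too, and the identity $r+a+cb=c^2+1$ gives
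\[
r\equiv a+b+(b+1)(c+1)\equiv a+b\bmod2.
\]
The last step holds because $pb-cq=3$, so $b$ and $c$ are not both even. Thus $r$ is even if and only if $a\equiv b\bmod2$, which is~\eqref{e:congr}.
\end{proof}

We end with two comparisons, neither of which is used above.

\begin{rem}\label{r:same}
In~\cite{LP}, $c(j)$ is defined using the class $\alpha\in H_2(V,L)$ with $\alpha\cdot g=1$ and a meridian of the last curve of the minimal resolution. That meridian is $K_2$. With the signs used in the proof of~\cite[Lemma~3.3]{LP}, the definition says that $\alpha$ caps off $c(j)[K_2]$, that is, $c(j)\,\delta[K_2]=1$. By Lemma~\ref{l:caps} it agrees with Definition~\ref{d:c}.

The sign of~\cite[Lemma~3.4]{LP} satisfies $h(j)b_{n+1}=p^2$. Here $g=\sum b_iv_i$ in a basis with $v_i\cdot g=0$ for $i\leq n$ and $v_{n+1}\cdot g=1$. Pairing with $g$ gives $b_{n+1}=p^2$, so that sign is also always $+1$.
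\end{rem}

\begin{rem}
A solution of~\eqref{e:ES} gives a solution of~\eqref{e:M} by division. Since $s/t\equiv-t/s\bmod p$, we may exchange $s$ and $t$ if necessary so that $q\equiv3s/t\bmod p$. Let $c\equiv s/t\bmod p^2$. Dividing the Markov equation by $t^2$ gives $c^2+1\equiv3pc\equiv pq\bmod p^2$. For odd $p$ this implies~\eqref{e:M}, whose two sides then have the same parity. For even $p$ the integer $t$ is odd, so the division can be done modulo $2p^2$. This gives~\eqref{e:M}, which depends only on $c$ modulo $p^2$.
\end{rem}

\end{document}
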